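\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\rank}{rank}

\title[Phase retrieval with almost minimal ambiguity support]
{Phase retrieval with ambiguity functions of almost minimal support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to logarithmic factors, how few unit cubes the support of an ambiguity function can meet if the window is to do short-time Fourier transform phase retrieval. In every dimension $d$ we construct a real Schwartz window that does phase retrieval, although the support of its ambiguity function meets only $R^d(\log R)^{O(1)}$ of the roughly $R^{2d}$ unit cubes within distance $R$ of the origin. In particular, this ambiguity function vanishes on an open set of density one. The exponent $d$ cannot be lowered for any nonzero window.

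We also treat cyclic groups. For infinitely many $N$ we find windows in $\C^N$ that do phase retrieval with only $O(N^{5/3})$ nonzero ambiguity entries out of $N^2$. This rests on an uncertainty principle for the rank of a matrix in prime dimension.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Problem overview}

In ptychography, a probe $w$ is moved across an object $f$ and a diffraction pattern is recorded at every position. The data are modeled by the modulus of the short-time Fourier transform (STFT)
\[
V_wf(x,\omega)=\int_{\R^d}f(t)\overline{w(t-x)}e^{-2\pi i\omega\cdot t}\,dt,
\qquad x,\omega\in\R^d.
\]
A window $w\in L^2(\R^d)$ \emph{does phase retrieval} if any two functions $f,g\in L^2(\R^d)$ with $|V_wf|=|V_wg|$ agree up to a unimodular constant. See \cite{GKR,Phasebook} for surveys. This paper is concerned with how much information a window can discard without losing that property.

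\subsection{The ambiguity function}

The information kept by a window is described by its ambiguity function $A(w)=A(w,w)$, where
\[
A(f,g)(x,\omega)=\int_{\R^d}f\Bigl(t+\frac x2\Bigr)\overline{g\Bigl(t-\frac x2\Bigr)}e^{-2\pi i\omega\cdot t}\,dt.
\]
Up to a rotation of the variables, the Fourier transform of $|V_wf|^2$ is $A(f)\overline{A(w)}$. Therefore
\begin{equation}\label{eq:relation}
|V_wf|=|V_wg|\quad\Longleftrightarrow\quad A(f)=A(g)\ \text{ on }\supp A(w).
\end{equation}
The classical sufficient condition for phase retrieval is $\supp A(w)=\R^{2d}$. Windows for which $A(w)$ has no zeros at all are studied in \cite{GJM}. At the other extreme lie the compactly supported windows. Their ambiguity functions vanish outside a set $B\times\R^d$ with $B$ bounded, and they never do phase retrieval, because they miss the relative phase of two distant parts of $f$.

How much of $A(w)$ may vanish is a question raised by Bartusel \cite{Bar23,Bar26} and placed at the center of the recent paper of de Dios Pont, Jaming, Liehr and Taylor \cite{DJLT}. They showed that $\supp A(w)$ can have small holes of prescribed shape, and that $w$ does phase retrieval whenever the complement of $\supp A(w)$ is bounded or has finite measure. In this criterion, and in all earlier examples known to us of windows that do phase retrieval on $L^2(\R^d)$, the support still has density one.

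\subsection{Main results}

We measure the size of the support by the counting function
\[
\NN_w(R)=\#\bigl\{k\in\Z^{2d}:\ |k|_\infty\le R,\ \ (k+[0,1]^{2d})\cap\supp A(w)\ne\varnothing\bigr\}.
\]
The Lebesgue measure of $\supp A(w)\cap[-R,R]^{2d}$ is at most $\NN_w(R+1)$. Full support gives $\NN_w(R)\asymp R^{2d}$, whereas a compactly supported window has $\NN_w(R)=O(R^d)$. Our first result says that phase retrieval is already possible a logarithmic factor above the latter rate.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is a real-valued Schwartz function $w$ on $\R^d$ that does phase retrieval and satisfies
\begin{equation}\label{eq:main}
\NN_w(R)=O\bigl(R^d(\log R)^{11d}\bigr),\qquad R\to\infty.
\end{equation}
Moreover, let $h\in L^2(\R^d)$ be compactly supported. For all but countably many $\varepsilon\in\R$, the window $h+\varepsilon w$ also does phase retrieval and satisfies \eqref{eq:main}.
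\end{theorem}

Thus $A(w)$ may vanish on an open set of density one. Every compactly supported probe can be made to do phase retrieval by an arbitrarily small perturbation, at a logarithmic cost in the size of the support. In particular, windows with the two properties in the theorem are dense in $L^2(\R^d)$.

It is known that $\supp A(w)$ has infinite measure when $w\ne0$ \cite{Jaming,Janssen,Wilczok}. The following quantitative counterpart shows that the exponent in Theorem~\ref{thm:main} is optimal.

\begin{theorem}\label{thm:lower}
There is $c_d>0$ such that every nonzero $w\in L^2(\R^d)$ satisfies
\[
\NN_w(R)\ge c_d\,(R/\log R)^d\qquad\text{for all sufficiently large }R.
\]
\end{theorem}

The least possible growth exponent of $\NN_w$ is therefore the same for windows that do phase retrieval as for arbitrary nonzero windows, namely $d$.

The question has also been asked on the cyclic group $\Z_N$, where the ambiguity function of $v\in\C^N$ is an $N\times N$ array; see \cite{BF,Bar26} and Section~\ref{sec:finite}. Bartusel \cite{Bar26} found a pattern of about $N^2/9$ entries, and of about $N^2/4$ entries for prime $N$, that may vanish without harming phase retrieval. He constructed windows with $2\times2$ and $4\times4$ holes inside this pattern. We show that almost all entries can vanish.

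\begin{theorem}\label{thm:finite}
Let $N=pqr$, where $p,q,r$ are pairwise coprime and $p\ge5$ is prime. There is a window $v\in\C^N$ that does phase retrieval and whose ambiguity function has at most
\[
\Bigl(\frac6p+\frac2q+\frac2r\Bigr)N^2
\]
nonzero entries.
\end{theorem}

For $N=p(p+1)(p+2)$ the bound is $O(N^{5/3})$. It is $o(N^2)$ along a set of integers $N$ of density one, since for every $K$ almost all integers have three prime factors larger than $K$ that occur exactly once.

We have not optimized the power of the logarithm in \eqref{eq:main}, and we do not know whether the logarithm can be removed. Nor do we know whether the exponent $5/3$ is optimal. Theorem~\ref{thm:lower} is a statement about cubes, and we do not claim it for Lebesgue measure.

\subsection{Outline of the proofs}

Consider first $d=1$. The starting point is that a very thin set can determine all ambiguity functions. We use
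\begin{equation}\label{eq:Gamma}
\Gamma=\bigl\{(x,\omega)\in\R^2:\ |x|\le1\ \text{ or }\ |\omega|\ge e^{2|x|+2}\bigr\},
\end{equation}
a vertical strip that widens logarithmically. The difficulty is to find a window whose ambiguity function covers $\Gamma$ and little else. The ambiguity function of a compactly supported function is entire in $\omega$. A single such function can therefore not reach a delay $x$ at high frequencies without also filling in the low frequencies.

We use an infinite train of long plateaus, so sparse that only a power of $\log R$ of them lie in $[-R,R]$. The interactions between different plateaus then occupy few delays. The self-interactions are quadratic in the window. However, for delays shorter than the plateau they depend \emph{linearly} on the profile of its edges (Lemma~\ref{lem:plateau}). We can thus choose the edges so that the self-interactions cancel on a prescribed band of frequencies. This amounts to constructing a distribution on a sparse set with a spectral gap and with prescribed positive local masses. Adding trains with longer and longer plateaus produces $\Gamma$, and tensor powers give the result for every $d$.

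Trains of blocks whose near-diagonal interactions form a non-harmonic Fourier series, and generic coefficients that fill out the support, both appear in \cite{DJLT}. The spectral gap comes from a weighted form of Beurling's balayage \cite{Beurling}. For spectral gaps of measures on sparse sets in general, see \cite{Benedicks,Poltoratski}.

Theorem~\ref{thm:lower} is a quantitative version of the dimension count of Amrein and Berthier \cite{AB}. For Theorem~\ref{thm:finite} we extend to matrices the reduction modulo $p$ behind Chebotarev's theorem and Tao's uncertainty principle \cite{Frenkel,Tao}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic facts}

We write $\widehat f(\omega)=\int f(t)e^{-2\pi i\omega\cdot t}\,dt$ and $\sinc s=(\sin s)/s$. The following facts are standard \cite{Grochenig}.

\begin{lemma}\label{lem:basic}
Let $f,g\in L^2(\R^d)$.
\begin{enumerate}
\item $A(f,g)(x,\omega)=e^{\pi ix\cdot\omega}V_gf(x,\omega)$. This function is continuous and bounded by $\|f\|_2\|g\|_2$.
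\item $A(f)(-z)=\overline{A(f)(z)}$. If $f$ is real, then also $A(f)(x,-\omega)=\overline{A(f)(x,\omega)}$.
\item $A(f,g)(x,\cdot)=0$ for $x\notin\supp f-\supp g$.
\item For $u\in L^2(\R)$ we have $A(u^{\otimes d})(x,\omega)=\prod_{i=1}^dA(u)(x_i,\omega_i)$.
\item The marginals of $|V_gf|^2$ are
\begin{align*}
\int|V_gf(x,\omega)|^2\,d\omega&=\int|f(t)|^2|g(t-x)|^2\,dt,\\
\int|V_gf(x,\omega)|^2\,dx&=\int|\widehat f(\xi)|^2|\widehat g(\xi-\omega)|^2\,d\xi.
\end{align*}
\end{enumerate}
\end{lemma}

\subsection{A genericity lemma}

The next lemma plays the role of the perturbation lemma of \cite{DJLT}.

\begin{lemma}\label{lem:generic}
Let $B$ be a real Banach space. Let $Q_1,Q_2,\ldots:B\to\C$ be continuous functions, none identically zero, whose restrictions to affine lines are polynomials. Then there is $b\in B$ with $Q_n(b)\ne0$ for all $n$.
\end{lemma}

\begin{proof}
If the closed set $\{Q_n=0\}$ had an interior point, then $Q_n$ would vanish on every line through that point, and hence everywhere. The claim now follows from Baire's theorem.
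\end{proof}

\subsection{A weight}

Throughout the paper,
\[
\rho(t)=\frac{|t|}{\log^2(e^2+|t|)},\qquad t\in\R.
\]
On $(0,\infty)$ the function $\rho$ increases and $\rho(t)/t$ decreases. Hence
\[
\rho(s+t)\le\rho(s)+\rho(t)\quad\text{and}\quad\rho(t)\le|t|\qquad\text{for all }s,t\in\R.
\]

\begin{lemma}\label{lem:ingham}
For every $a>0$ there is a smooth function $k\ge0$ on $\R$ that attains its maximum at $0$ and satisfies
\[
\int k=1,\qquad\supp\widehat k\subset[-a,a],\qquad k\le Ce^{-2\rho}.
\]
\end{lemma}

\begin{proof}
Ingham's theorem \cite{Ingham} states the following. If $\theta$ decreases to zero and $\int_1^\infty\theta(t)\,dt/t<\infty$, then there is a nonzero continuous $u$ supported in $[-a/2,a/2]$ with $|\widehat u(t)|\le Ce^{-|t|\theta(|t|)}$. Apply it with $\theta(t)=\rho(t)/t$, and let $k$ be a suitable positive multiple of a translate of $|\widehat u|^2$.
\end{proof}

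\section{Sparse distributions with a spectral gap}\label{sec:gap}

Call $\Lambda\subset\R$ \emph{admissible} if its points have mutual distances at least $2$ and
\begin{equation}\label{eq:admissible}
\dist(t,\Lambda)\le C\,\frac{1+|t|}{\log^4(2+|t|)},\qquad t\in\R,
\end{equation}
for some constant $C$. In this section we fix an admissible set $\Lambda$ and put $E=\Lambda+[0,\frac12]$. Let $\MM$ be the Banach space of real measures $\nu$ on $E$ with $\int e^{2\rho/3}\,d|\nu|<\infty$. We begin with a sampling inequality.

\begin{lemma}\label{lem:sampling}
For every $L>0$ there is a constant $C$ such that
\[
\sup_{\R}|f|e^{-3\rho/4}\le C\sup_E|f|e^{-2\rho/3}
\]
for all real trigonometric polynomials $f(t)=\sum_ja_je^{2\pi i\omega_jt}$ with $\omega_j\in[-L,L]$.
\end{lemma}

\begin{proof}
Denote the supremum on the left by $M$ and the one on the right by $m$. Both are finite. Take $k$ from Lemma~\ref{lem:ingham} with $a=1$, and set
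\[
\kappa(t)=\frac{k(t)}{k(0)}\int_{-L-1}^{L+1}2\pi i\xi\,e^{2\pi i\xi t}\,d\xi.
\]
For $|\omega|\le L$ we have $\widehat\kappa(\omega)=2\pi i\omega-k'(0)/k(0)=2\pi i\omega$. Thus $f'=\kappa*f$, and the same holds for every derivative of $f$. With $B=\int|\kappa|e^{3\rho/4}<\infty$, the subadditivity of $\rho$ gives
\begin{equation}\label{eq:bernstein}
|f^{(n)}(s)|\le B^nMe^{3\rho(s)/4},\qquad s\in\R,\ n\ge0.
\end{equation}

Fix $t\in\R$ and a nearest point $\lambda\in\Lambda$. Put
\[
\delta=1+|t-\lambda|,\qquad n=\bigl\lceil\max(e^2B,2)\,\delta\bigr\rceil.
\]
Let $P$ be the polynomial of degree less than $n$ that interpolates $f$ at the nodes $\lambda+\frac{j}{2n}$, $1\le j\le n$. These nodes belong to $E$ and lie within distance $\delta$ of $t$. The remainder formula for Lagrange interpolation, \eqref{eq:bernstein}, and $n!\ge(n/e)^n$ yield
\[
|f(t)-P(t)|\le\frac{(B\delta)^n}{n!}Me^{3\rho(t)/4+\delta}
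\le e^{-n+\delta}Me^{3\rho(t)/4}\le\tfrac12Me^{3\rho(t)/4}.
\]
On the other hand, Lagrange's formula gives
\[
|P(t)|\le n(2n\delta)^{n-1}me^{2\rho(t)/3+\delta}\le m\,e^{2\rho(t)/3+C_1\delta\log(2\delta)},
\]
where $C_1$ depends only on $B$. By \eqref{eq:admissible}, we have $\delta\log(2\delta)=O(|t|/\log^3|t|)=o(\rho(t))$ as $|t|\to\infty$. Hence $|P(t)|\le C_2me^{3\rho(t)/4}$, with $C_2$ independent of $t$ and $f$. Taking the supremum over $t$ gives $M\le C_2m+M/2$, which proves the lemma.
\end{proof}

By duality, a function can be swept onto $E$ without changing its low frequencies.

\begin{lemma}\label{lem:balayage}
Let $u$ be real with $ue^{3\rho/4}\in L^1(\R)$, and let $L>0$. There is $\nu\in\MM$ with $\widehat\nu=\widehat u$ on $[-L,L]$.
\end{lemma}

\begin{proof}
The restrictions to $E$ of the functions $fe^{-2\rho/3}$, with $f$ as in Lemma~\ref{lem:sampling}, form a subspace of the real space $C_0(E)$. By that lemma, $fe^{-2\rho/3}|_E\mapsto\int fu$ is a well-defined bounded functional on this subspace. The Hahn--Banach and Riesz theorems give $\nu\in\MM$ with $\int f\,d\nu=\int fu$ for all such $f$. Now take $f(t)=\cos2\pi\omega t$ and $f(t)=\sin2\pi\omega t$.
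\end{proof}

\begin{proposition}\label{prop:gap}
Let $\mu=\sum_{\lambda\in\Lambda}e^{-\rho(\lambda)}\delta_\lambda$ and $L>1$. There is $\nu\in\MM$ such that the function
\[
\Psi(\omega)=\widehat\mu(\omega)+2\pi i\omega\,\widehat\nu(\omega)
\]
vanishes for $1\le|\omega|\le L$ and is nonzero at every rational $\omega>L$.
\end{proposition}

\begin{proof}
Take $k$ from Lemma~\ref{lem:ingham} with $a=1$, and put
\[
u_0(t)=\int_{-\infty}^tk(s)\,ds-\1_{[0,\infty)}(t).
\]
Then $|u_0(t)|\le\int_{|s|\ge|t|}k(s)\,ds\le Ce^{-\rho(t)}$ and $u_0'=k-\delta_0$. Since $\int e^{3\rho/4}\,d\mu<\infty$, the function $u=u_0*\mu$ satisfies
\[
ue^{3\rho/4}\in L^1(\R),\qquad 2\pi i\omega\,\widehat u=(\widehat k-1)\widehat\mu.
\]
Lemma~\ref{lem:balayage} provides $\nu_0\in\MM$ with $\widehat\nu_0=\widehat u$ on $[-L,L]$. On this interval we have $\widehat\mu+2\pi i\omega\widehat\nu_0=\widehat k\,\widehat\mu$, and the right-hand side vanishes for $|\omega|\ge1$.

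This property persists if we add to $\nu_0$ an element of the closed subspace
\[
\MM_0=\{\nu\in\MM:\widehat\nu=0\text{ on }[-L,L]\}.
\]
Let $q>L$ be rational, and take $k$ from Lemma~\ref{lem:ingham} with $a<q-L$. The Fourier transform of $k(t)\cos2\pi qt$ vanishes on $[-L,L]$ and equals $1/2$ at $q$. Applying Lemma~\ref{lem:balayage} on $[-q,q]$, we find $\nu\in\MM_0$ with $\widehat\nu(q)=1/2$. The continuous affine function
\[
\MM_0\ni\nu\longmapsto\widehat\mu(q)+2\pi iq\bigl(\widehat\nu_0(q)+\widehat\nu(q)\bigr)
\]
is therefore not identically zero. Lemma~\ref{lem:generic} gives one $\nu\in\MM_0$ at which all of these functions are nonzero. The measure $\nu_0+\nu$ has the required properties.
\end{proof}

\section{Construction of the window}\label{sec:construction}

In this section $d=1$. We prove the following statement, where $\Gamma$ is the set \eqref{eq:Gamma}.

\begin{proposition}\label{prop:window}
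There are a real Schwartz function $u$ on $\R$ and a closed set $D\subset\R$ such that
\begin{equation}\label{eq:sandwich}
\Gamma\subset\supp A(u)\subset(D\times\R)\cup\{|\omega|\le1\}\cup\{|\omega|\ge e^{|x|}\}.
\end{equation}
Moreover, $(D\cup\supp u)\cap[-R,R]$ is covered by $O(\log^{11}R)$ unit intervals.
\end{proposition}

\subsection{A single plateau}

The following identity makes the problem linear.

\begin{lemma}\label{lem:plateau}
Let $G$ be a real smooth function supported in $[\lambda,\lambda+1]$ with $m=\int G>0$. Let $\ell>2$, and put $p=m^{-1/2}G*\1_{[0,\ell]}$. Then
\[
p(t)\,p(t-x)=(G*\1_{[x,\ell]})(t)\qquad\text{for }1\le x\le\ell-1,\ t\in\R.
\]
\end{lemma}

\begin{proof}
Set $\Phi_a(t)=\int_{-\infty}^{t-a}G$. This function equals $0$ for $t\le\lambda+a$ and equals $m$ for $t\ge\lambda+a+1$. Hence $\Phi_a\Phi_b=m\Phi_b$ whenever $b\ge a+1$. Since $m^{1/2}p=\Phi_0-\Phi_\ell$, we obtain
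\begin{align*}
p\cdot p(\cdot-x)&=m^{-1}(\Phi_0-\Phi_\ell)(\Phi_x-\Phi_{x+\ell})\\
&=\Phi_x-\Phi_{x+\ell}-\Phi_\ell+\Phi_{x+\ell}
=\Phi_x-\Phi_\ell=G*\1_{[x,\ell]}.\qedhere
\end{align*}
\end{proof}

\subsection{Trains of plateaus}

\begin{lemma}\label{lem:train}
Let $\Lambda$ be admissible, $\ell>2$ and $L>1$. There are real smooth functions $p_\lambda$, $\lambda\in\Lambda$, supported in $[\lambda,\lambda+\ell+1]$, such that $\sum_\lambda p_\lambda$ converges in the Schwartz space and $H=\sum_\lambda A(p_\lambda)$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H(x,\omega)=0$ for $|x|>\ell+1$.
\item $H(x,\omega)=0$ for $1\le|x|\le\ell-1$ and $1\le|\omega|\le L$.
\item $H$ is nonzero on a dense subset of $[1,\ell-1]\times[L,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\nu$ and $\Psi$ from Proposition~\ref{prop:gap}, and let $\nu_\lambda$ be the restriction of $\nu$ to $[\lambda,\lambda+\frac12]$. Fix a real $b\in C_c^\infty((0,\frac12))$ with $\int b=1$, and define
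\[
G_\lambda=e^{-\rho(\lambda)}b(\cdot-\lambda)+b'*\nu_\lambda,
\qquad
p_\lambda=e^{\rho(\lambda)/2}\,G_\lambda*\1_{[0,\ell]}.
\]
The function $G_\lambda$ is supported in $[\lambda,\lambda+1]$ and has integral $e^{-\rho(\lambda)}$. The total variation of $\nu_\lambda$ is $O(e^{-2\rho(\lambda)/3})$. Therefore
\[
\|p_\lambda^{(n)}\|_\infty\le C_ne^{-\rho(\lambda)/6},\qquad n\ge0,
\]
with $C_n$ independent of $\lambda$. It follows that $\sum_\lambda p_\lambda$ converges in the Schwartz space, and that the series defining $H$ converges uniformly.

Property (i) follows from Lemma~\ref{lem:basic}(3). For the other two, note that $\sum_\lambda\widehat{G_\lambda}=\widehat b\,\Psi$. By Lemma~\ref{lem:plateau},
\[
H(x,\omega)=e^{\pi ix\omega}\,\widehat b(\omega)\Psi(\omega)\int_x^\ell e^{-2\pi i\omega s}\,ds,\qquad1\le x\le\ell-1.
\]
Together with $H(-z)=\overline{H(z)}$, this gives (ii). The zeros of $\widehat b$ are isolated, $\Psi$ is nonzero at the rationals larger than $L$, and the integral vanishes only if $\omega(\ell-x)\in\Z$. This gives (iii).
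\end{proof}

\subsection{Placing the trains}

Put $\lambda_n=\exp(n^{1/5})$. Then
\begin{equation}\label{eq:gaps}
\lambda_n-\lambda_{n-1}\sim\frac{\lambda_n}{5\log^4\lambda_n},\qquad n\to\infty.
\end{equation}
For $j\ge2$ let $\ell_j=2^j$ and $L_j=e^{\ell_j}$. Choose $n_j$ so large that
\begin{equation}\label{eq:nj}
\ell_j+1\le\log\lambda_n
\quad\text{and}\quad
\lambda_n-\lambda_{n-1}\ge\lambda_n^{1/2}+2\log\lambda_n
\qquad\text{for }n\ge n_j.
\end{equation}
The sets
\[
\Lambda_j=\{\pm\lambda_n:\ n\ge n_j,\ n\equiv2^{j-1}\bmod2^j\},\qquad j\ge2,
\]
are pairwise disjoint. Each is admissible by \eqref{eq:gaps} and \eqref{eq:nj}, with a constant depending on $j$. Apply Lemma~\ref{lem:train} to $(\Lambda_j,\ell_j,L_j)$. Call the resulting train $w_j=\sum_{\lambda\in\Lambda_j}p_\lambda$, and call the sum of its self-interactions $H_j$. In addition, let $w_1=p_0$ be a smooth function that is positive on $(-1,1)$ and zero elsewhere.

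Put $\Lambda=\{0\}\cup\bigcup_{j\ge2}\Lambda_j$. Each $p_\lambda$ is supported in the interval $I_\lambda$, where
\[
I_0=[-1,1],\qquad I_\lambda=[\lambda,\lambda+\log|\lambda|]\quad(\lambda\ne0).
\]
Let $\lambda,\lambda'\in\Lambda$ be distinct with $|\lambda'|\le|\lambda|$. Then $|\lambda-\lambda'|\ge|\lambda|^{1/2}+2\log|\lambda|$ by \eqref{eq:nj}, and hence
\begin{equation}\label{eq:far}
I_\lambda-I_{\lambda'}\subset\lambda-\lambda'+[-2\log|\lambda|,2\log|\lambda|]\subset\{x:|x|\ge|\lambda|^{1/2}\}.
\end{equation}
Define
\[
D=[-2,2]\cup\bigcup_{j\ge2}\{x:\ell_j-1\le|x|\le\ell_j+1\}\cup\bigcup_{\lambda\ne\lambda'}(I_\lambda-I_{\lambda'}).
\]
By \eqref{eq:far}, the interval $I_\lambda-I_{\lambda'}$ can meet $[-R,R]$ only if $|\lambda|,|\lambda'|\le R^2$. There are $O(\log^{10}R)$ such pairs, and each gives an interval of length $O(\log R)$. Thus $D$ is closed, and $D\cap[-R,R]$ is covered by $O(\log^{11}R)$ unit intervals. Note also that $D$ contains every $I_\lambda$, since $0\in I_0$.

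\begin{proof}[Proof of Proposition~\ref{prop:window}]
Choose $c_j>0$ so small that $\sum_jc_jw_j$ converges absolutely in every Schwartz seminorm. For a bounded real sequence $\varepsilon=(\varepsilon_j)$, put
\[
u_\varepsilon=\sum_{j\ge1}\varepsilon_jc_jw_j.
\]
This is a real Schwartz function supported in $D$.

We first show that every $u_\varepsilon$ satisfies the second inclusion in \eqref{eq:sandwich}. Suppose that $x\notin D$ and $1<|\omega|<e^{|x|}$. Then $A(p_0)$ and all $A(p_\lambda,p_{\lambda'})$ with $\lambda\ne\lambda'$ vanish at $(x,\omega)$, so
\[
A(u_\varepsilon)(x,\omega)=\sum_{j\ge2}\varepsilon_j^2c_j^2H_j(x,\omega).
\]
For each $j$, either $|x|>\ell_j+1$, or else $2<|x|<\ell_j-1$ and $1<|\omega|<L_j$. In both cases $H_j(x,\omega)=0$ by Lemma~\ref{lem:train}. Since the right-hand side of \eqref{eq:sandwich} is closed, the inclusion follows.

We now choose $\varepsilon$. For $|x|\le1$, the function $A(w_1)(x,\cdot)$ is entire and not identically zero. So $A(w_1)$ is nonzero on a dense subset of $[-1,1]\times\R$. For $j\ge2$ and $\lambda\in\Lambda_j$ we have $|\lambda|^{1/2}\ge\log|\lambda|>\ell_j$. By \eqref{eq:far}, it follows that $A(w_j)=H_j$ for $|x|\le\ell_j$. Hence $A(w_j)$ is nonzero on a dense subset of $[1,\ell_j-1]\times[L_j,\infty)$. Consequently, the set
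\[
\Gamma_0=([-1,1]\times\R)\cup\bigcup_{j\ge2}[1,\ell_j-1]\times[L_j,\infty)
\]
has a countable dense subset $\{z_n\}$ such that, for every $n$, some $A(w_j)(z_n)$ is nonzero. Each map $\varepsilon\mapsto A(u_\varepsilon)(z_n)$ is then a nonzero continuous quadratic form on $\ell^\infty$. Lemma~\ref{lem:generic} gives $u=u_\varepsilon$ with $A(u)(z_n)\ne0$ for all $n$, so that $\Gamma_0\subset\supp A(u)$.

Finally, suppose that $|x|>1$ and $|\omega|\ge e^{2|x|+2}$. The least $j\ge2$ with $\ell_j\ge|x|+1$ satisfies $\ell_j\le2|x|+2$, and therefore $(|x|,|\omega|)\in\Gamma_0$. Since $u$ is real, Lemma~\ref{lem:basic}(2) shows that $\supp A(u)$ is invariant under changing the sign of either variable. Thus $\Gamma\subset\supp A(u)$.
\end{proof}

\section{An obstruction to smaller supports}\label{sec:lower}

To prove Theorem~\ref{thm:lower}, we construct a large space of functions whose STFTs are supported near $\supp A(w)$ and concentrated in a cube of side comparable to $R$. We need a crude Remez-type inequality.

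\begin{lemma}\label{lem:remez}
Let $M\ge1$, $0<\gamma<1$, and let $n\ge2M$ be an integer. If
\begin{equation}\label{eq:poly}
P(t)=\sum_{k\in\{0,\dots,n-1\}^d}a_ke^{\pi ik\cdot t/n},
\end{equation}
then $|P|\ge(\gamma/(2n^2))^{dn}\|a\|_\infty$ on $[-M,M]^d$, outside a set of measure at most $d\gamma(2M)^{d-1}$.
\end{lemma}

\begin{proof}
Let $d=1$, and suppose that $|P|<\tau$ on a subset of $[-M,M]$ of measure larger than $\gamma$. This subset contains $n$ points $t_j$ with mutual distances at least $\gamma/(2n)$. The numbers $e^{\pi it_j/n}$ then have mutual distances at least $\gamma/n^2$. Lagrange interpolation at these numbers gives
\[
\|a\|_\infty<n\tau(2n^2/\gamma)^{n-1}\le\tau(2n^2/\gamma)^n,
\]
which proves the case $d=1$. For $d>1$, regard $P$ as a polynomial in $e^{\pi it_d/n}$. Apply the induction hypothesis to a coefficient of this polynomial that contains a largest $|a_k|$. Then apply the case $d=1$ and Fubini's theorem.
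\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $\|w\|_2=1$. Let $R$ be a large integer, and set
\[
\varphi(t)=\prod_{i=1}^d\bigl(\sinc(t_i/R)\bigr)^R,
\qquad
n=\Bigl\lfloor\frac{R}{24d\log R}\Bigr\rfloor.
\]
The function $\varphi$ is the Fourier transform of a symmetric probability measure on $[-\frac12,\frac12]^d$. It tends to $1$ pointwise as $R\to\infty$. For $|t|_\infty\ge R$ it satisfies $|\varphi(t)|\le(\sin1)^R\le e^{-R/6}$. Define $v$ by $\widehat v=\varphi\widehat w$, and put $w_R=\varphi v$. Then $w_R\to w$ in $L^2$. Let $Y$ be the space of all functions $f=Pw_R$ with $P$ as in \eqref{eq:poly}.

For such $f$, the Fourier transform of $P\varphi$ is a measure on $[-1,1]^d$ of total variation at most $\|a\|_1$. This has two consequences. First, $f$ is an integral of time-frequency shifts of $w$ by points of $[-1,1]^{2d}$. Hence
\begin{equation}\label{eq:thick}
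V_wf=0\quad\text{outside}\quad\Omega:=\supp A(w)+[-1,1]^{2d}.
\end{equation}
Second, $\widehat f$ is the convolution of this measure with $\varphi\widehat w$. Together with $f=P\varphi v$, this gives
\begin{equation}\label{eq:tails}
\|f\|_{L^2(|t|_\infty>R)}+\|\widehat f\|_{L^2(|\xi|_\infty>R+1)}\le2e^{-R/6}\|a\|_1.
\end{equation}

Next we bound $\|f\|_2$ from below. Since $w_R\to w\ne0$, there are $M\ge1$ and $c>0$ such that, for all large $R$, we have $|w_R|\ge c$ on a subset of $[-M,M]^d$ of measure at least $c$. Fix $\gamma\in(0,1)$ with $d\gamma(2M)^{d-1}\le c/2$. By Lemma~\ref{lem:remez} and the choice of $n$,
\[
\|f\|_2\ge c\sqrt{c/2}\,\Bigl(\frac{\gamma}{2n^2}\Bigr)^{dn}n^{-d}\|a\|_1\ge e^{-R/12-o(R)}\|a\|_1.
\]
In particular, $\dim Y=n^d$. Moreover, the left-hand side of \eqref{eq:tails} tends to zero as $R\to\infty$, uniformly over unit vectors $f\in Y$.

Let $Q=[-2R,2R]^{2d}$. For a unit vector $f\in Y$, Lemma~\ref{lem:basic}(5) bounds the integral of $|V_wf|^2$ over the complement of $Q$ by
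\[
\|f\|_{L^2(|t|_\infty>R)}^2+\|w\|_{L^2(|t|_\infty>R)}^2
+\|\widehat f\|_{L^2(|\xi|_\infty>R+1)}^2+\|\widehat w\|_{L^2(|\xi|_\infty>R-1)}^2.
\]
This is at most $1/2$ for large $R$, while $\|V_wf\|_2=1$. Let $(f_j)$ be an orthonormal basis of $Y$. Bessel's inequality gives $\sum_j|V_wf_j|^2\le1$ pointwise. Using \eqref{eq:thick}, we conclude that
\[
\frac{n^d}2\le\int_Q\sum_j|V_wf_j|^2\le|\Omega\cap Q|\le3^{2d}\,\NN_w(2R+2).
\]
Since $\NN_w$ is nondecreasing, the theorem follows.
\end{proof}

\section{Phase retrieval}\label{sec:pr}

It remains to show that the set $\Gamma$ and its powers
\[
\Gamma^d=\{(x,\omega)\in\R^{2d}:(x_i,\omega_i)\in\Gamma\text{ for }1\le i\le d\}
\]
determine ambiguity functions. We use the following form of the F.~and M.~Riesz theorem: if $F\in L^1(\R)$ vanishes on an interval and $\widehat F$ vanishes on a half-line, then $F=0$.

\begin{proposition}\label{prop:unique}
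If $f,g\in L^2(\R^d)$ and $A(f)=A(g)$ on $\Gamma^d$, then $g=cf$ with $|c|=1$.
\end{proposition}

\begin{proof}
Let $K(s,t)=f(s)\overline{f(t)}-g(s)\overline{g(t)}$. The conclusion is equivalent to $K=0$. For each $x$, the function $K_x(t)=K(t,t-x)$ is integrable, and
\[
\widehat{K_x}(\omega)=(V_ff-V_gg)(x,\omega)=0\qquad\text{for }(x,\omega)\in\Gamma^d.
\]
We argue by induction on $d$.

\medskip
\noindent\textbf{Step 1.} \emph{For every $i$ and every interval $I$ of length one, there is a unimodular constant $c_{i,I}$ with $g=c_{i,I}f$ on the slab $\{t_i\in I\}$.}

\medskip
We have to show that $K(s,t)=0$ for almost all $(s,t)$ with $s_i,t_i\in I$. If $d=1$, this holds because $K_x=0$ for $|x|\le1$. Let $d>1$, assume without loss of generality that $i=1$, and write $s=(s_1,s')$. For $z'=(x',\omega')\in\Gamma^{d-1}$ define
\[
K^{z'}(s_1,t_1)=\int_{\R^{d-1}}K\bigl((s_1,s'),(t_1,s'-x')\bigr)e^{-2\pi i\omega'\cdot s'}\,ds'.
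\]
This kernel belongs to $L^2(\R^2)$ by the Cauchy--Schwarz inequality. The Fourier transform of $s_1\mapsto K^{z'}(s_1,s_1-x_1)$ at $\omega_1$ is $\widehat{K_x}(\omega)$, which vanishes when $|x_1|\le1$. Hence $K^{z'}=0$ almost everywhere on $I\times I$.

For $\phi\in L^2(I)$ put $f_\phi(s')=\int f(s_1,s')\overline{\phi(s_1)}\,ds_1$, and define $g_\phi$ in the same way. Then
\[
(V_{f_\phi}f_\phi-V_{g_\phi}g_\phi)(z')=\iint K^{z'}(s_1,t_1)\overline{\phi(s_1)}\phi(t_1)\,ds_1\,dt_1=0,
\qquad z'\in\Gamma^{d-1}.
\]
By the induction hypothesis, $f_\phi$ and $g_\phi$ agree up to a unimodular constant. If $T$ denotes the operator with kernel $K$, it follows that
\[
\langle T(\phi\otimes\psi),\phi\otimes\psi\rangle=|\langle f_\phi,\psi\rangle|^2-|\langle g_\phi,\psi\rangle|^2=0
\]
for all $\phi\in L^2(I)$ and $\psi\in L^2(\R^{d-1})$. Polarizing first in $\phi$ and then in $\psi$ shows that $\langle T(\phi\otimes\psi),\phi'\otimes\psi'\rangle=0$ for all $\phi,\phi'\in L^2(I)$ and all $\psi,\psi'$. This proves the claim.

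\medskip
\noindent\textbf{Step 2.} \emph{Conclusion.}

\medskip
Suppose first that there is an index $i$ such that $f$ does not vanish almost everywhere on any slab $\{t_i\in J\}$ with $J$ a nonempty open interval. Then the constants $c_{i,I}$ agree for overlapping intervals $I$, and $g=cf$ on $\R^d$.

Otherwise, for every $i$ there is a nonempty open interval $J_i$ such that $f$ vanishes on $\{t_i\in J_i\}$. By Step 1, so does $g$. Fix $x\in\R^d$ and put $H_i=[e^{2|x_i|+2},\infty)$. Then $K_x$ vanishes on each of these slabs, and $\widehat{K_x}$ vanishes on $H_1\times\dots\times H_d$.

Suppose we know that $\widehat{K_x}$ vanishes on $\R^{i-1}\times H_i\times\dots\times H_d$. Fix all $\omega_l$ with $l\ne i$ in the corresponding factors, and take the Fourier transform of $K_x$ in the variables $t_l$, $l\ne i$. The result is an integrable function of $t_i$ that vanishes on $J_i$ and whose Fourier transform vanishes on $H_i$. By the F.~and M.~Riesz theorem it is zero. So $\widehat{K_x}$ vanishes on $\R^i\times H_{i+1}\times\dots\times H_d$. After $d$ steps we obtain $K_x=0$. Since $x$ was arbitrary, $K=0$.
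\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $u$ and $D$ from Proposition~\ref{prop:window}, and let $w=u^{\otimes d}$. By Lemma~\ref{lem:basic}(4), the support of $A(w)$ is the $d$-th power of $\supp A(u)$, so it contains $\Gamma^d$. Now \eqref{eq:relation} and Proposition~\ref{prop:unique} show that $w$ does phase retrieval.

Within $[-R,R]^2$, the three sets on the right of \eqref{eq:sandwich} meet $O(R\log^{11}R)$, $O(R)$ and $O(R\log R)$ unit squares, respectively. Since $\NN_w(R)=\NN_u(R)^d$, we obtain \eqref{eq:main}.

Finally, let $h$ be supported in $[-M,M]^d$. We have
\[
A(h+\varepsilon w)=A(h)+\varepsilon\bigl(A(h,w)+A(w,h)\bigr)+\varepsilon^2A(w).
\]
Since $\supp u\subset D=-D$ and $0\in D$, the terms involving $h$ vanish unless $x\in(D+[-2M,2M])^d$. Hence \eqref{eq:main} holds for $h+\varepsilon w$. Choose a countable dense subset of the open set $\{A(w)\ne0\}$. At each of its points, $A(h+\varepsilon w)$ vanishes for at most two values of $\varepsilon$. For all but countably many $\varepsilon$ we therefore have $\supp A(h+\varepsilon w)\supset\supp A(w)$, and $h+\varepsilon w$ does phase retrieval.
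\end{proof}

\section{Cyclic groups}\label{sec:finite}

Let $(e_n)_{n\in\Z_N}$ be the standard basis of $\C^N$. Put $Xe_n=e_{n+1}$ and $Ze_n=e^{2\pi in/N}e_n$. The matrices $W_{a,b}=Z^bX^a$ form an orthogonal basis of the space of $N\times N$ matrices. The STFT is $V_vf(a,b)=\langle f,W_{a,b}v\rangle$, and the ambiguity function of $v$ is $V_vv$. As in \eqref{eq:relation}, we have $|V_vf|=|V_vg|$ if and only if $V_ff=V_gg$ on $\supp V_vv$; see \cite{BF,Bar26}.

\subsection{An uncertainty principle for the rank}

\begin{proposition}\label{prop:rank}
Let $N=p$ be prime, let $1\le m\le p$, and let $E,F\subset\Z_p$ have at most $m$ elements each. Every nonzero linear combination $T$ of the matrices $W_{a,b}$, $(a,b)\in E\times F$, satisfies
\[
\rank T\ge p+1-m.
\]
\end{proposition}

The bound is attained by a polynomial in $Z$ of degree $m-1$ whose roots are distinct $p$-th roots of unity. For $E=\{0\}$, the proposition is Tao's uncertainty principle \cite{Tao}.

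\begin{proof}
Let $\zeta=e^{2\pi i/p}$. By Chevalley's extension theorem, the $p$-adic valuation of $\mathbb Q$ extends to $\C$. Let $\mathcal O$ be its valuation ring and $\mathbb K$ its residue field, which has characteristic $p$. In $\mathbb K$ we have $(\zeta-1)^p=0$, so $\zeta$ reduces to $1$. Divide $T$ by an entry of least valuation. Then $T$ has entries in $\mathcal O$, its reduction $\widetilde T$ is nonzero, and $\rank\widetilde T\le\rank T$.

We have $Te_n=\sum_{a\in E}\tau_a(n)e_{n+a}$, where each $\tau_a$ is a linear combination of the characters $n\mapsto\zeta^{bn}$, $b\in F$. Thus $\tau_a$ is annihilated by $\prod_{b\in F}(S-\zeta^b)$, where $S$ is the shift in $n$. Its reduction is annihilated by $(S-1)^m$. The kernel of $(S-1)^m$ on $\mathbb K^{\Z_p}$ has dimension at most $m$, so it consists exactly of the polynomials in $n$ of degree less than $m$.

Identify $\mathbb K^{\Z_p}$ with $\mathbb K[Y]/(Y^p-1)$ via $e_n=Y^n$, and let $\vartheta=Y\,d/dY$. Since $\vartheta Y^n=nY^n$, we obtain
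\[
\widetilde T=\sum_{j=0}^{m-1}P_j\,\vartheta^j,\qquad P_j\in\operatorname{span}\{Y^a:a\in E\}.
\]
Now put $y=Y-1$, so that the ring becomes $\mathbb K[y]/(y^p)$. If $P=\sum_{a\in E}c_aY^a$ is divisible by $y^m$, then
\[
\sum_{a\in E}c_aa^l=(\vartheta^lP)(1)=0,\qquad0\le l<m,
\]
and $P=0$ by Vandermonde's determinant. Hence each nonzero $P_j$ has a lowest term $\gamma_jy^{i_j}$ with $\gamma_j\ne0$ and $i_j<m$.

Write $(n)_j=n(n-1)\cdots(n-j+1)$. Since $\vartheta y^n=ny^{n-1}+ny^n$, the element $\vartheta^jy^n$ equals $(n)_jy^{n-j}$ plus terms of higher degree; here $(n)_j=0$ if $j>n$. Let $\kappa$ be the minimum of $i_j-j$ over all $j$ with $P_j\ne0$. Then
\[
\widetilde Ty^n=Q(n)\,y^{n+\kappa}+\text{terms of higher degree},
\qquad
Q(n)=\sum_{j:\ i_j-j=\kappa}\gamma_j\,(n)_j.
\]
The polynomial $Q$ is nonzero and has degree at most $m-1-\kappa_+$, where $\kappa_+=\max(\kappa,0)$. So at least $p+1-m$ of the integers $0\le n\le p-1-\kappa_+$ satisfy $Q(n)\ne0$. For these $n$ we have $0\le n+\kappa\le p-1$, the first inequality because $n\ge j=i_j-\kappa$ for some $j$ in the sum. The corresponding vectors $\widetilde Ty^n$ have distinct lowest degrees, and are therefore linearly independent.
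\end{proof}

\subsection{The window}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By the Chinese remainder theorem, $\C^N=\C^p\otimes\C^q\otimes\C^r$, and the matrices $W_{a,b}$ are exactly the tensor products
\[
W_z=W_{a_1,b_1}\otimes W_{a_2,b_2}\otimes W_{a_3,b_3},\qquad z\in\Z_p^2\times\Z_q^2\times\Z_r^2.
\]
In $\C^p$, let $U$ be spanned by $e_0$ and $e_1$, and let $U'$ be spanned by the characters $1$ and $n\mapsto e^{2\pi in/p}$. In the other two factors, let $\delta=e_0$ and let $\1$ be the constant vector. Define
\[
\mathcal V=(U\otimes\delta\otimes\delta)+(U\otimes\1\otimes\1)+(U'\otimes\delta\otimes\1)+(U'\otimes\1\otimes\delta).
\]
Let $\Sigma$ be the set of all $z$ with $\langle v,W_zv'\rangle\ne0$ for some $v,v'\in\mathcal V$. By polarization and Lemma~\ref{lem:generic}, there is $v\in\mathcal V$ with $\supp V_vv=\Sigma$.

Any two of the four summands of $\mathcal V$ have a tensor factor in common. For their interaction to be nonzero at $z$, a common factor $U$ requires $a_1\in\{0,\pm1\}$, and a common factor $U'$ requires $b_1\in\{0,\pm1\}$. A common factor $\delta$ or $\1$ in position $i\in\{2,3\}$ requires $a_i=0$ or $b_i=0$, respectively. Therefore
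\[
|\Sigma|\le(6/p+2/q+2/r)N^2.
\]
On the other hand, $\langle\delta,W_{a,b}\1\rangle$ and $\langle\1,W_{a,b}\delta\rangle$ never vanish. The interaction of the first two summands thus puts into $\Sigma$ every $z$ with $a_1\in\{0,\pm1\}$. The interaction of the last two does the same for every $z$ with $b_1\in\{0,\pm1\}$.

Suppose now that $|V_vf|=|V_vg|$, and let $T=ff^*-gg^*$. The coefficient of $W_z$ in the expansion of $T$ is $N^{-1}(V_ff-V_gg)(z)$, which vanishes on $\Sigma$. Fix a row index and a column index in $\C^q\otimes\C^r$. The resulting $p\times p$ block of $T$ is a linear combination of the $W_{a_1,b_1}$ with $a_1,b_1\notin\{0,\pm1\}$. By Proposition~\ref{prop:rank} with $m=p-3$, this block is zero or has rank at least $4$. Since $\rank T\le2$, every block is zero. Hence $ff^*=gg^*$, and $v$ does phase retrieval.
\end{proof}

\end{document}
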